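\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cc}{{\mathbb C}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\M}{\overline{M}_0}
\newcommand{\vir}{{\rm vir}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\Tot}{\mathop{\rm Tot}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\title{Multiple Covers of Non-contractible Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

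\begin{document}
\sloppy
\maketitle

\begin{abstract}
We compute the genus zero multiple cover contributions of a very general
rational curve with normal bundle $\O(a)\oplus\O(-a-2)$ in a Calabi-Yau
threefold, in all degrees if $a\leq3$ and in all odd degrees for arbitrary
$a$. For $a\geq2$ these curves cannot be contracted, and the problem was left
open by Bryan, Katz and Leung. In particular, a very general $(2,-4)$ curve
contributes $8$ to the instanton number in every odd degree and $10$ in every
even degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be a smooth complex Calabi-Yau threefold and $C\subset Y$ a smooth
rational curve with
\[
N_{C/Y}\cong\O(a)\oplus\O(-a-2)\,.
\]
Suppose that the space $\M(C,d)$ of genus zero stable maps of degree $d$ to $C$
is open, as a subset, in the space of stable maps to $Y$. The virtual class
then restricts to it, and we write $N_d(Y,C)$ for the degree of the
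restriction. This is the \emph{contribution of the degree $d$ covers of $C$} to
the Gromov-Witten theory of $Y$. The contributions $n_d$ of $C$ to the
instanton numbers are defined by $N_d=\sum_{k|d}k^{-3}n_{d/k}$.

For $a=-1$ the Aspinwall-Morrison formula gives $N_d=d^{-3}$ \cite{AM,Voisin}.
Bryan, Katz and Leung \cite{BKL} raise the problem of computing $N_d$ for
isolated curves with other normal bundles, and solve it when $C$ can be
contracted. Contractibility forces $a\leq1$. But Clemens \cite{Clemens} found a
$(2,-4)$ curve no multiple of which moves, so the problem makes sense beyond
this range. We know of no published formula for $a\geq2$. (The equivariant
invariants of the total space of $N_{C/Y}$ are known \cite{BP,FJ}, but they
depend on the torus weights.)

To state the answer, let $a\geq1$ and $r=a+2$. Write the Schur function
$s_\lambda$ as a polynomial in the power sums $p_k$, and put
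\[
S_\lambda=s_\lambda\Big(p_k=\frac1{k\hbar}\Big)\,,\qquad
S_\lambda(w)=s_\lambda\Big(p_k=\frac{w^k+w^{-k}}{k\hbar}\Big)\,.
\]
Define rational numbers $R(d,m)$, for $d>0$ and $m\in\zz^r$, by
\begin{equation}\label{eqn: R}
\sum_{d,m}R(d,m)\,Q^dw^m=\lim_{\hbar\to0}\hbar^2\log
\sum_\lambda Q^{|\lambda|}\,S_\lambda^{-a}\prod_{i=1}^rS_\lambda(w_i)\,,
\end{equation}
where $\lambda$ runs over all partitions. We show (Theorem~\ref{thm: main})
that $N_d(Y,C)$ is defined and that
\begin{equation}\label{eqn: main}
N_d(Y,C)=R(d,0)+\frac12\sum_{m\neq0}R(d,m)
\end{equation}
whenever the neighborhood of $C$ is very general and either $a\leq3$ or $d$ is
odd. Here ``very general'' excludes countably many proper conditions on the
quadratic and cubic terms of the transition functions of $Y$ along $C$. For
every $a$, the formula also holds in all degrees for an explicit class of
neighborhoods. For $a=2$ we evaluate it in closed form
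(Theorem~\ref{thm: (2,-4)}):
\[
n_d=8\quad\text{for $d$ odd,}\qquad n_d=10\quad\text{for $d$ even.}
\]
By contrast, a contractible curve has $n_d=0$ for $d>6$ \cite{BKL}.

In \cite{BKL}, the contraction and the theory of \cite{KM} present $Y$ as a
one-parameter family of surfaces, and $N_d$ as an intersection number with a
discriminant. We have no contraction, and a general $Y$ comes with no such
presentation. We prove that $N_d$ is nevertheless unchanged by a deformation of
$Y$ to a model which does have one. The obstruction that prevents rational
curves from leaving $C$ during this deformation comes from a holomorphic
2-form, in the manner of the cosections of \cite{KL}. On the model we follow
\cite{BKL} and the Noether-Lefschetz method of \cite{MP}. Its fibers are the
surfaces which carry the spectral curves of parabolic Higgs bundles on $\pp^1$,
and sums over partitions of the same shape as (\ref{eqn: R}) appear in that
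subject \cite{HLRV,CDDP}.

\subsection{Local contributions}

As in \cite{BKL}, we allow $Y$ to be any germ of a complex threefold along $C$
with the given normal bundle. We use three standard properties of genus zero
virtual classes.

\begin{itemize}
\item[(i)] Let $Y_b$ be a holomorphic family of such germs over a connected
base. If the maps to $C$ form an open subset of the relative space of stable
maps, then $N_d(Y_b,C)$ is independent of $b$ \cite{LT}.
\item[(ii)] Let $\X\to B$ be a morphism from a smooth variety to an affine
space, transverse to a line $\ell\subset B$. The virtual class of the space of
stable maps to $\X\times_B\ell$ is the Gysin pullback of the one for $\X$
\cite{BF}.
\item[(iii)] The degeneration formula \cite{Li} holds for the equivariant
invariants of quasi-projective varieties with a $\cc^*$-action whose fixed
locus is compact \cite{GV,BP}.
\end{itemize}

We also need one relative invariant. If $\M(\pp^1;(k))$ is the space of degree
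$k$ relative stable maps totally ramified over one point, then
\begin{equation}\label{eqn: disc}
\int_{[\M(\pp^1;(k))]^\vir}e\big(R^1\pi_*f^*\O(-1)\big)=\frac{(-1)^{k-1}}{k^2}
\end{equation}
by \cite{BP}, or \cite{GPS}, Section~5.

\section{The Calculation}

\subsection{The cone $X_c$}

Fix distinct points $t_1,\dots,t_r$ of the affine line in $C=\pp^1$. Put
$D=\sum t_i$ and $L=\omega_C(D)$, and identify $N_{C/Y}$ with
$N=L\oplus\O(-D)$. Let $x$ be the tautological section of $L$, written as
$x=x_i\,dt/(t-t_i)$ near $t_i$, and let $y$ be the function on $N$ given by
$\O(-D)\subset\O$. Let $\cc^*$ act on $N$ with weights $1$ on $x$ and $2$ on
$y$.

Cover $C$ by $U_0$, a union of disjoint discs around the $t_i$, and $U_1$, the
complement of smaller closed discs. Both are Stein, so along each of them $Y$
is isomorphic to $N$ \cite{Siu}. Hence $Y$ is described by a gluing map over
the annuli $U_0\cap U_1$ of the form
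\[
g(t,x,y)=(t+O_1,\;x+O_2,\;y+O_2)\,,
\]
where $O_k$ denotes terms of order at least $k$ in $x$ and $y$. Conversely,
every such $g$ defines a germ. Conjugating by $\tau\in\cc^*$ gives
\[
\tau^{-1}g\,\tau=g_0+\tau\kappa+O(\tau^2)\,,\qquad
g_0(t,x,y)=(t,\,x,\,y+c(t)x^2)\,.
\]
The class of the cocycle $c$ lies in $H^1(L^{-2}(-D))=H^0(L^3)^*$. It is the
quadratic obstruction to deforming $C$. A change of charts replaces $c$ by any
cohomologous cocycle.

Let $X_c$ be the threefold obtained by gluing $N|_{U_0}$ to $N|_{U_1}$ by $g_0$.
It is an algebraic affine bundle over $\Tot(L)$, of the kind studied in
\cite{Ferrari}. It inherits from $N$ the $\cc^*$-action and the volume form
\[
\Omega=\frac{dt}{t-t_i}\wedge dx_i\wedge dy\,.
\]
Let $\theta$ be the contraction of $\Omega$ with the vector field generating
the action. We regard $\kappa$ as a vector field on $X_c$ over the annuli.

\begin{defn}
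For a stable map $f$ to $X_c$, let
\[
\beta(f)=\frac1{2\pi i}\oint f^*(\iota_\kappa\theta)\,,
\]
where the integral is over the preimage of one general circle in each annulus.
\end{defn}

The number $\beta(f)$ depends only on the image cycle of $f$, and the
$\cc^*$-action multiplies it by a character. Since
$\iota_{\partial_y}\theta=x$, we have
\begin{equation}\label{eqn: beta}
\beta(f)=\frac1{2\pi i}\oint f^*(\varphi\,x)\qquad\text{if }
\kappa=\varphi\,\partial_y\,.
\end{equation}

\begin{lem}\label{lem: limit}
Let $g^s$ be a holomorphic family of gluing maps over a disc, defining germs
$Y_s$. Let $f_s:\Sigma_s\to Y_s$ be a family of genus zero stable maps of
degree $d$. Suppose that $f_0$ maps into $C$ and that $f_s$, for $s\neq0$, does
not. Then there is a genus zero stable map $f$ of degree $d$ to $X_{c(0)}$ whose
image is not contained in $C$. If the cocycle $c(s)$ is independent of $s$, then
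$\beta(f)=0$, where $\beta$ is computed from $g^0$.
\end{lem}
\begin{pf}
The special fiber $\Sigma_0$ is a reduced Cartier divisor in the total space of
the family. For each of its components consider
$\min(\ord x,\frac12\ord y)$, which is the same in both charts. Let $e$ be the
smallest of these numbers. It is positive and finite, and after a base change
it is an integer. Then $(t,x/s^e,y/s^{2e})$ is holomorphic in each chart.
Regard these triples as maps $F_0$ and $F_1$ to $X_{c(0)}$. They differ by the
conjugate of $g^s$ by $\tau=s^e$, so at $s=0$ they glue to a map $f$. By the
choice of $e$, its image is not contained in $C$.

Now let $c(s)$ be constant. On the overlap we have
$F_1=F_0+s^e\kappa+O(s^{e+1})$ in coordinates on $X_c$, and therefore
\[
F_1^*\theta-F_0^*\theta=e\,s^{e-1}ds\wedge f^*(\iota_\kappa\theta)+O(s^e)\,.
\]
The preimage of the circles deforms to a contour which cuts $\Sigma_s$ into two
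parts, one in each chart. For small $s\neq0$, dividing $F_j^*\theta$ by $ds$
gives a holomorphic 1-form on the normalization of the $j$-th part. Its
integral over the contour is zero. Hence $e\,s^{e-1}\beta(f)=O(s^e)$.
\end{pf}

\subsection{The family of surfaces $\X$}

Let $B=\cc^{r+1}$, with coordinates $(h,\mu_1,\dots,\mu_r)$. Put $h_1=h$ and
$h_i=0$ for $i>1$. Let $\X$ be the modification of $\Tot(L)\times B$ obtained by
adjoining, near each $t_i$, a function $u_i$ with
\begin{equation}\label{eqn: X}
(t-t_i)\,u_i=(x_i-h_i)^2-\mu_i\,.
\end{equation}
The variety $\X$ is smooth, and affine over $C\times B$. The 2-form $dx$
trivializes its relative canonical bundle over $B$. There is a $\cc^*$-action
with weight $1$ on $x$ and $h$, and weight $2$ on the $u_i$ and $\mu_i$. The
fiber over $0\in B$ contains $C$ as the curve $x=u_i=0$.

Write $\mu_i=\nu_i^2$. If no $\nu_i$ vanishes, the fiber of $\X$ is the blow-up
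of $\Tot(L)$ at the $2r$ points $t=t_i$, $x_i=h_i\pm\nu_i$, with the strict
transforms of the fibers over $D$ removed.

\begin{lem}\label{lem: curves}
\begin{itemize}
\item[(a)] If the fiber over $(h,\mu)$ contains a compact curve of degree $d$
over $C$, then
\begin{equation}\label{eqn: period}
dh+\sum m_i\nu_i=0
\end{equation}
for some integers $m_i\equiv d\bmod2$ with $|m_i|\leq d$.
\item[(b)] The only compact rational curve in the fiber over $0$ is $C$.
\item[(c)] The space $\M(\X,d)$ of genus zero stable maps of degree $d>0$ over
$C$ is proper over $B$.
\end{itemize}
\end{lem}
\begin{pf}
(a) The trace of $x$ is a section of $\omega_C(D)$. Its residue at $t_i$ is
$dh_i+m_i\nu_i$, where $(d\pm m_i)/2$ sheets pass through $h_i\pm\nu_i$. Apply
the residue theorem.

(b) On the normalization of the curve, $x$ defines a 1-form with at most simple
poles over $D$. By (\ref{eqn: X}) the residues are zero. So the form is
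holomorphic on $\pp^1$ and vanishes. Then the $u_i$ vanish too.

(c) Consider a family of maps over a punctured disc with parameter $s$, whose
image in $B$ extends over the disc. After a base change, the induced stable maps
to $C$ extend. Let $e$ be the minimum of $\ord x$ and $\frac12\ord u_i$ over the
components of the special fiber. If $e\geq0$, the maps to $\X$ extend. If $e<0$,
act by $s^{-e}$, after a further base change. The new family extends, and its
limit lies over $0\in B$ but not in $C$. This contradicts (b).
\end{pf}

\begin{rmk}\label{rmk: first order}
Suppose that no $\nu_i$ vanishes, and consider a stable map which is finite,
hence flat, over $C$. The proof of (a) applies equally to its deformations over
$\cc[\epsilon]/\epsilon^2$. So these satisfy (\ref{eqn: period}) as well.
\end{rmk}

Choose $\alpha_1,\dots,\alpha_r\in\cc$ linearly independent over $\qq$. For
$\varepsilon=0,1$, let $X^\varepsilon$ be the pullback of $\X$ to the line
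\[
z\longmapsto(\varepsilon z,\;\alpha_1^2z,\dots,\alpha_r^2z)\,.
\]
This is a smooth threefold containing $C$. Use $y=-(t-t_i)u_i/\alpha_i^2$ as the
third coordinate over $U_0$, and $z$ over $U_1$. The gluing map fixes $t$ and
$x$, and sends $y$ to the small solution $z$ of
\[
z=y+(x_i-h_i)^2/\alpha_i^2\,,\qquad h=\varepsilon z\,.
\]
For both values of $\varepsilon$, the quadratic term is $x_i^2/\alpha_i^2$ on
the $i$-th annulus. Up to sign, the corresponding functional on $H^0(L^3)$ is
\begin{equation}\label{eqn: Sylvester}
c=\sum_{i=1}^r\alpha_i^{-2}\Res_{t_i}\,,
\end{equation}
where $\Res_{t_i}$ is evaluation at $t_i$ in the residue trivialization of $L$.
Note that $X^0=X_c$.

\begin{defn}
A class $c$ is of \emph{Sylvester type} if it has the form
(\ref{eqn: Sylvester}) for some choice of distinct points $t_i$ and of numbers
$\alpha_i$ linearly independent over $\qq$.
\end{defn}

\begin{cor}\label{cor: cone}
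Let $c$ be of Sylvester type, and let $f$ be a genus zero stable map to $X_c$ of
degree $d>0$ whose image is not contained in $C$. Then $d$ is even, and $z$ is a
non-zero constant on $f$. Modulo $\cc^*$, there are only countably many
possibilities for the image cycle.
\end{cor}
\begin{pf}
The function $z$ is constant on $f$, and non-zero by Lemma~\ref{lem: curves}(b).
Equation (\ref{eqn: period}) becomes $\sum m_i\alpha_i=0$. So $m=0$ and $d$ is
even. Finally, the smooth surface $z=1$ has a nowhere vanishing holomorphic
2-form, so its rational curves do not move.
\end{pf}

\begin{defn}
Let $Y$ be a germ whose class $c$ is of Sylvester type. We call $Y$
\emph{non-degenerate} if $\beta(f)\neq0$ for every $f$ as in
Corollary~\ref{cor: cone}.
\end{defn}

\begin{rmk}\label{rmk: general}
On such an $f$ we have $x_1^2=\alpha_1^2z$ at all points over $t_1$. For $X^1$,
the field $\kappa$ is $-2\alpha_1^{-2}x_1z\,\partial_z$ on the first annulus and
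zero on the others. By (\ref{eqn: beta}), $\beta(f)=-2dz^2$. So $X^1$ is
non-degenerate.

For any $Y$ of Sylvester type, adding $bx_1^3$ to the last component of $g$ on
the first annulus changes $\beta(f)$ by $bd\alpha_1^4z^2$. The result is
non-degenerate for all but countably many $b$. So non-degeneracy is a very
general condition on the cubic terms. Taking $g=(t,x,y+cx^2+c'x^3)$ gives
quasi-projective Calabi-Yau examples.

The evaluation functionals form a rational normal curve in $\pp^{3a}$. By
Sylvester's theorem on binary forms, a general point lies in the span of $r$ of
them exactly when $2r\geq3a+1$, that is, when $a\leq3$. A rational linear
relation among the $\alpha_i$ is a proper condition on the parameters
$(t_i,\alpha_i)$. Hence \emph{for $a\leq3$ a very general $c$ is of Sylvester
type}.
\end{rmk}

\subsection{The discriminant}

The virtual dimension of $\M(\X,d)$ is $\dim\X-3=r$. By
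Lemma~\ref{lem: curves}(c), the virtual class pushes forward to a divisor
$\Delta_d$ on $B$ with rational coefficients.

Let $\widetilde B\to B$ be the cover with coordinates $(h,\nu_1,\dots,\nu_r)$.
The pullback of (\ref{eqn: X}) is
$(t-t_i)u_i=(x_i-h_i-\nu_i)(x_i-h_i+\nu_i)$. Blowing up the ideals
$(t-t_i,\,x_i-h_i-\nu_i)$ gives a small resolution $\widetilde\X$, which is
smooth over $\widetilde B$. Its fiber over $t_i\in C$ consists of two divisors
$E_i^\pm$, on which $x_i=h_i\pm\nu_i$. A curve in $\widetilde\X$ has \emph{class}
$(d,m)$ if it has degree $d$ over $C$ and intersection number $m_i$ with
$E_i^+-E_i^-$.

For $d>0$, the genus zero stable maps of class $(d,m)$ form a space proper over
$\widetilde B$, because $\widetilde\X$ is projective over $\X$. Push its virtual
class forward to $\widetilde B$. By Lemma~\ref{lem: curves}(a), the resulting
divisor contains no hyperplane $\nu_i=0$. Away from those hyperplanes it is
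supported on the hyperplane $H_{d,m}$ defined by (\ref{eqn: period}). So it
equals $R(d,m)H_{d,m}$ for a rational number $R(d,m)$, which is zero unless all
$|m_i|\leq d$. We take this as the definition of $R(d,m)$, and prove
(\ref{eqn: R}) in the next subsection.

\begin{prop}\label{prop: model}
The contribution $N_d(X^1,C)$ is defined for all $d$, and is given by
(\ref{eqn: main}).
\end{prop}
\begin{pf}
The pullback of $\Delta_d$ to $\widetilde B$ is $\sum_mR(d,m)H_{d,m}$. Indeed,
the two divisors agree where $\widetilde B\to B$ is \'etale, and neither
contains a hyperplane $\nu_i=0$. After the substitution $z=\zeta^2$, the line
defining $X^1$ lifts to $h=\zeta^2$, $\nu_i=\alpha_i\zeta$. The equation of
$H_{d,m}$ restricts to
\[
d\zeta^2+\zeta\sum m_i\alpha_i\,.
\]
This vanishes at $\zeta=0$ to order one if $m\neq0$, and to order two if $m=0$.
So the stable maps of degree $d$ over $z=0$ are isolated from the others, and by
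Lemma~\ref{lem: curves}(b) they are the maps to $C$. By property (ii), their
contribution is the local intersection number of the line with $\Delta_d$. This
is half the intersection number computed in the variable $\zeta$.
\end{pf}

\subsection{The multiplicities $R(d,m)$}

Consider a threefold over $\pp^1$ with a fiberwise $\cc^*$-action, taken
relative to several fibers isomorphic to $\cc^2$ with weights $(1,1)$. Set the
equivariant parameter equal to $1$. For a tuple of partitions $\eta$, one for
each relative fiber, let $A(\eta)$ be the connected genus zero equivariant
invariant with unordered contact points of orders $\eta$. Let $l(\eta)$ be the
total number of parts and $p_\eta=p_{\eta^1}\otimes p_{\eta^2}\otimes\cdots$.
We say that a series $Z$ \emph{represents} the threefold if
\[
\log Z=\sum\hbar^{l(\eta)-2}\big(A(\eta)+O(\hbar)\big)\,p_\eta\,,
\]
where we suppress the variables which record the curve class.

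If $Z$ and $Z'$ represent the two halves of a degeneration, then their Hall
scalar product in the glued factor represents the general fiber. To see this,
expand the logarithm of the scalar product as a sum over connected graphs. An
edge of contact order $k$ carries the factor $\langle p_k,p_k\rangle=k$. A graph
with $l$ free legs and first Betti number $b_1$ has order at least $l-2+2b_1$
in $\hbar$. So the leading term is a sum over trees, and this sum is the genus
zero degeneration formula.

Let $s_\lambda(\xi)$ denote the value of $s_\lambda$ at
$p_k=(-1)^{k-1}/(k\hbar)$, and put
$\delta_\lambda=\hbar^{-|\lambda|}\dim\lambda/|\lambda|!$. Then
$s_\lambda(\xi)=\delta_\lambda(1+O(\hbar))$. The next lemma is a genus zero form
of the local curve formulas of \cite{BP}. We include a proof to fix the signs.

\begin{lem}\label{lem: body}
For every $j\in\zz$, the threefold $\Tot(\O(j)\oplus\O)$ relative to $r$ fibers
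is represented by
\[
Z_j=\sum_\lambda\delta_\lambda^{\,2-r}
\left(\frac{s_\lambda(\xi)}{\delta_\lambda}\right)^{-j}s_\lambda^{\otimes r}\,.
\]
\end{lem}
\begin{pf}
By localization, $A(\eta)$ is the integral of the total Chern class of
$-R\pi_*f^*\O(j)$ over the virtual class of relative stable maps to $\pp^1$. For
$j=0$ this is the genus zero Hurwitz number with no further branching, and the
claim follows from the Frobenius formula, for any number of relative fibers.

For $j=-1$ and one relative fiber, $A(\eta)$ vanishes for dimension reasons
unless $\eta=(k)$, and is then given by (\ref{eqn: disc}). So this threefold is
represented by
\[
\exp\sum_k\frac{(-1)^{k-1}}{k^2\hbar}\,p_k=\sum_\lambda s_\lambda(\xi)\,s_\lambda\,.
\]
Gluing $-j$ copies of it to the case $j=0$ with $r-j$ relative fibers proves
the lemma for $j\leq0$.

In $K(\pp^1)$ we have $[\O(j)]=[\O]+j([\O(1)]-[\O])$, so each $A(\eta)$ is a
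polynomial in $j$. So is each coefficient of $\hbar^np_\eta$ in $\log Z_j$. The
lemma follows for all $j$.
\end{pf}

\begin{prop}\label{prop: R}
The numbers $R(d,m)$ satisfy (\ref{eqn: R}).
\end{prop}
\begin{pf}
Let $T$ be the pullback of $\widetilde\X$ to a very general line through
$0\in\widetilde B$, with coordinate $\zeta$. By property (ii), $R(d,m)$ is the
Gromov-Witten invariant of $T$ in the class $(d,m)$. The group $\cc^*$ acts on
$T$ with weight $1$ on $x$ and $\zeta$, and the fixed locus is compact.

Degenerate $C$ by blowing up $D\times0$ in $C\times\cc$. Pull back $L\oplus\O$,
and carry out the modification and the resolution along the strict transforms
of the $t_i\times\cc$. This degenerates $T$ equivariantly to the union of
$\Tot(L\oplus\O)$ and $r$ threefolds $T_i$. Each $T_i$ is obtained from
$\pp^1\times\cc^2$, with coordinates $(x_i,\zeta)$ on $\cc^2$, by modifying one
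fiber, and is taken relative to another fiber.

On a connected compact curve in $T_i$ of positive degree, $x_i$ and $\zeta$ are
constant. By (\ref{eqn: X}), $u_i$ would have a pole unless $(x_i,\zeta)$ lies
on one of the two lines $x_i=h_i\pm\nu_i$, and in that case $u_i=0$. So the
space of relative maps to $T_i$ in a given class is proper over the union of
these two lines. Its virtual dimension is $l(\eta)$, because the log canonical
bundle of $T_i$ is trivial. Hence $A(\eta)=0$ if $l(\eta)>1$.

For $\eta=(k)$, the virtual class pushes forward to a combination of the two
lines, each of which has equivariant volume $1$. We compute the coefficients at
general points. There the only compact curve is a $\pp^1$ with normal bundle
$\O(-1)\oplus\O$ and $m_i=\pm1$, which moves along the line. So the coefficient
is (\ref{eqn: disc}), in the class with $m_i=\pm k$. Thus $T_i$ is represented
by
\[
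\exp\sum_k\frac{(-1)^{k-1}(w_i^k+w_i^{-k})}{k^2\hbar}\,p_k
=\sum_\lambda S_{\lambda^t}(w_i)\,s_\lambda\,.
\]
Since $a=r-2$, Lemma~\ref{lem: body} represents $\Tot(L\oplus\O)$ by
$\sum_\lambda S_{\lambda^t}^{-a}\,s_\lambda^{\otimes r}$. Take the $r$ scalar
products and replace $\lambda$ by its transpose.
\end{pf}

\subsection{Arbitrary neighborhoods}

Let $Y$ have gluing map $g$, and let $g'$ be the gluing map of $X^1$. The maps
\[
g^b=(1-b)g+bg'\,,\qquad b\in\cc\,,
\]
define a holomorphic family of germs $Y_b$ joining $Y$ to $X^1$. Fix $d$. Call
$b$ \emph{good} if the maps to $C$ contain a neighborhood of
$\M(C,d)\times\{b\}$ in the relative space of stable maps. Since $\M(C,d)$ is
compact, the good values form an open set. If $b$ is not good, there is an
analytic arc of stable maps to which Lemma~\ref{lem: limit} applies.

\begin{lem}\label{lem: Sylvester path}
If $Y$ is of Sylvester type and non-degenerate, then $N_d(Y,C)$ is defined and
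equals $N_d(X^1,C)$, for all $d$.
\end{lem}
\begin{pf}
Use the $t_i$ and $\alpha_i$ of $Y$ to construct $X^1$, and choose the charts
of $Y$ so that $g$ and $g'$ have the same cocycle $c$. For each $f$ as in
Corollary~\ref{cor: cone}, the number $\beta(f)$ computed from $g^b$ is an
affine function of $b$. It is non-zero at $b=0$ by assumption, and at $b=1$ by
Remark~\ref{rmk: general}. Up to scale there are only countably many such
functions. By Lemma~\ref{lem: limit}, every $b$ which is a zero of none of them
is good. So $0$ and $1$ lie in one component of the good set, and property (i)
applies.
\end{pf}

\begin{lem}\label{lem: odd path}
For every odd $d$ there is a dense Zariski open set $V_d\subset H^0(L^3)^*$
such that $N_d(Y,C)$ is defined and equals $N_d(X^1,C)$ whenever $c\in V_d$.
\end{lem}
\begin{pf}
Let $V_d$ be the set of $c$ such that every genus zero stable map of degree $d$
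to $X_c$ has image $C$. Its complement is constructible. To see that the
complement is closed, take a family of maps to $X_{c(s)}$ over a punctured
curve, with images not in $C$. After a base change the induced maps to $C$
extend over the puncture, and $x$ and $y$ have poles of finite order. Act by a
high power of $s$ and apply Lemma~\ref{lem: limit}. It follows that
$c(0)\notin V_d$.

By Corollary~\ref{cor: cone}, $V_d$ contains all classes of Sylvester type. If
the class of $Y$ is in $V_d$, then the class of $Y_b$ is in $V_d$ for $b=0,1$
and for all but finitely many other $b$. These values are good by
Lemma~\ref{lem: limit}, and property (i) applies.
\end{pf}

Together with Remark~\ref{rmk: general} and Propositions~\ref{prop: model}
and~\ref{prop: R}, the two lemmas give our main result.

\begin{thm}\label{thm: main}
Let $C\subset Y$ be a smooth rational curve with normal bundle
$\O(a)\oplus\O(-a-2)$, where $a\geq1$. The contribution $N_d(Y,C)$ is defined,
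and is given by (\ref{eqn: R}) and (\ref{eqn: main}), in each of the following
cases:
\begin{itemize}
\item[(a)] $Y$ is of Sylvester type and non-degenerate, and $d$ is arbitrary;
\item[(b)] $d$ is odd and the quadratic obstruction $c$ lies in the dense open
set $V_d$.
\end{itemize}
In particular, for a very general neighborhood the formula holds in all degrees
if $a\leq3$, and in all odd degrees for every $a$.
\end{thm}

\section{The $(2,-4)$ curve}

\subsection{The instanton numbers}

Let $a=2$, so that $r=4$. The fibers of $\widetilde\X$ are now Okamoto's spaces
of initial conditions for the sixth Painlev\'e equation \cite{Okamoto}. Their
compact curves are known to be governed by the affine root system of type $D_4$,
and we rederive what we need.

Let $S$ be the fiber over a very general point of $H_{d,m}$. Then no $\nu_i$
vanishes, and every compact curve in $S$ has class proportional to $(d,m)$. By
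property (ii), $R(d,m)$ is the contribution of $S$ to the Gromov-Witten
invariant of the threefold $W$ lying over a line transverse to $H_{d,m}$.

A curve of class $(d,m)$ in $S$ is the strict transform of a degree $d$
multisection of $L$ with multiplicities $e_i^\pm=(d\pm m_i)/2$ at the eight
points. Its self-intersection is
\[
2d^2-\sum_{i,\pm}(e_i^\pm)^2=-\tfrac12|m|^2\,.
\]
Since $K_S$ is trivial, an irreducible curve has $|m|^2\leq4$. Recall that
$m_i\equiv d\bmod2$. So either $m=0$ and $d$ is even, or $|m|^2=4$. In the
second case we call $(d,m)$ a \emph{real root}. There are $16$ real roots in
each odd degree and $8$ in each even degree.

\begin{lem}\label{lem: real}
If $(d,m)$ is a real root, then $R(kd,km)=k^{-3}$ for all $k\geq1$. All other
$R(d,m)$ with $m\neq0$ vanish.
\end{lem}
\begin{pf}
Let $(d,m)$ be a real root. We first show that $S$ contains a curve of this
class. Consider
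\[
F=\sum_{j=0}^db_jx^{d-j}\,,\qquad b_j\in H^0(L^j)\,.
\]
There are $(d+1)^2$ coefficients. Requiring multiplicity $e_i^\pm$ at the eight
points imposes $\sum\binom{e_i^\pm+1}{2}=(d+1)^2$ linear conditions. Those over
$t_i$ imply
\[
\Res_{t_i}b_1+(dh_i+m_i\nu_i)\,b_0=0\,,
\]
and these four equations add up to zero by (\ref{eqn: period}). So there is a
solution $F\neq0$.

Let $j$ be the least index with $b_j\neq0$, and let $k_i$ be the order of
vanishing of $F$ along $t=t_i$. Restricting $F/(t-t_i)^{k_i}$ to this fiber
gives $d-2k_i\leq d-j$. On the other hand $\sum k_i\leq\deg L^j=2j$. So every
$k_i$ equals $j/2$. Dividing out these factors leaves a monic polynomial of
degree $d-j$ with multiplicities $e_i^\pm-j/2$. The residue theorem gives
$(d-j)h+\sum m_i\nu_i=0$, hence $jh=0$. As $m\neq0$, we have $h\neq0$ at a very
general point of $H_{d,m}$. So $j=0$, and $F$ defines a compact curve in $S$.

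Every component of this curve has a class which is proportional to $(d,m)$ and
is a real root. So the curve is irreducible. It is a smooth rational
$(-2)$-curve, and it is the only compact curve in $S$. By
Remark~\ref{rmk: first order} it has no first order deformations in $W$. It is
therefore a $(-1,-1)$ curve in $W$, and the Aspinwall-Morrison formula applies.

If $m\neq0$ and $(d,m)$ is not an integer multiple of a real root, then $S$
carries no effective cycle of class $(d,m)$.
\end{pf}

For $m=0$ we use Theorem~1.2 of \cite{BKL}. It concerns an irreducible rational
curve with one node, in a threefold whose canonical bundle is trivial near the
curve. Assume that no local immersion from a genus zero curve onto it has a
first order deformation as a stable map. Then its covers of degree $k$
contribute $\sum_{j|k}j^{-3}$.

\begin{lem}\label{lem: imaginary}
We have $R(2k,0)=6\sum_{j|k}j^{-3}$, and $R(d,0)=0$ for odd $d$.
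\end{lem}
\begin{pf}
Here $h=0$. Choose $q\in H^0(L^2)$ with $\Res_{t_i}q=\nu_i^2$, and let
$P\in H^0(L^2)$ have divisor $D$. Then $(x^2-q)/P$ is a regular function on $S$.
So the compact curves in $S$ lie in the pencil $x^2=q+bP$, whose members have
class $(2,0)$.

The quartics $q+bP$ form a general line through $P$, and the discriminant of a
binary quartic has degree six. Hence the pencil has exactly six singular
members, each an irreducible rational curve with one node.

Let $f$ be a local immersion from a nodal genus zero curve $\Sigma$ onto one of
them. By Remark~\ref{rmk: first order}, a first order deformation of $f$ in $W$
stays in $S$. The normal sheaf of $f$ in $S$ is $\omega_\Sigma$, which has no
sections. So the theorem just quoted applies to each of the six curves.
\end{pf}

\begin{thm}\label{thm: (2,-4)}
Let $C\subset Y$ be a $(2,-4)$ curve which is of Sylvester type and
non-degenerate, as is the case for a very general neighborhood. Then
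\[
N_d(Y,C)=\sum_{k|d}\frac{n_{d/k}}{k^3}\,,\qquad
n_d=\begin{cases}8&\text{if $d$ is odd,}\\10&\text{if $d$ is even.}\end{cases}
\]
\end{thm}
\begin{pf}
Substitute Lemmas~\ref{lem: real} and~\ref{lem: imaginary} into
(\ref{eqn: main}). Each real root of degree $d$ contributes $\frac12$ to $n_d$,
and for even $d$ the class $m=0$ contributes $6$.
\end{pf}

\subsection{Other normal bundles}

Our method does not determine the contributions in even degree of a very
general curve with $a\geq4$. Its quadratic obstruction is not of Sylvester
type, and the second assertion of Lemma~\ref{lem: limit} requires $c$ to stay
fixed. We also make no claim in positive genus.

Expanding (\ref{eqn: R}) through order $Q^3$ gives the following values, under
the hypotheses of Theorem~\ref{thm: main}:
\begin{align*}
N_1&=2^{a+1}\,,\\
N_2&=2^{2a-3}(a^2-a+2)+2^{a-3}a(a+1)\,,\\
N_3&=\frac{8^a}{432}\,(9a^4-18a^3+27a^2-42a+32)\,.
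\end{align*}
For $a=1$ we get $(n_1,n_2,n_3)=(4,1,0)$, the invariants of the general flop of
length two. For $a=2$ we get $(8,10,8)$, in agreement with
Theorem~\ref{thm: (2,-4)}, whose proof does not use (\ref{eqn: R}). For the very
general $(3,-5)$ curve we get
\[
(n_1,n_2,n_3)=(16,\,74,\,464)\,.
\]

\end{document}
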